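\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\dto}{\xrightarrow{D}}
\newcommand{\cut}[1]{\|#1\|_{\square([0,K]^2)}}
\allowdisplaybreaks

\title[Bernoulli Quadratic Forms by Interpolation]{A Short Proof of the Decomposition Theorem for Bernoulli Quadratic Forms}
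\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ count the edges that survive when each vertex of a graph $G_n$ is kept independently with probability $p_n\to0$, where $\E T_n$ is bounded. Bhattacharya, Mukherjee and Mukherjee proved that if the rescaled adjacency matrix, degree sequence and number of low-degree edges of $G_n$ converge, then $T_n$ converges in law to the sum of a quadratic, a linear and an independent Poisson component. We give a short proof of their theorem in full generality. The proof joins the graph to its limit by a line segment and differentiates the Laplace transform along this segment. The result is a non-asymptotic inequality with one error term for each hypothesis of the theorem. The argument needs no moment comparisons or block approximations, and it uses only two standard identities for the Poisson process.
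\end{abstract}

\maketitle

\section{Introduction}

Let $G_n$ be a finite simple graph with vertex set $V(G_n)=\{1,2,\ldots,|V(G_n)|\}$ and edge set $E(G_n)$, and attach independent $\Ber(p_n)$ variables $X_v$ to its vertices. The \emph{Bernoulli quadratic form} of $G_n$ is
\begin{align}\label{eq:Tn}
T_n=\sum_{\{u,v\}\in E(G_n)}X_uX_v .
\end{align}
We work in the \emph{sparse regime}
\begin{align}\label{eq:sparse}
0<p_n\to0\quad\text{and}\quad \E T_n=p_n^2|E(G_n)|=O(1).
\end{align}
Three basic types of limit occur in this regime. To see them, take $p_n=1/n$ and let $Z\sim\Pois(1)$.
\begin{enumerate}
\item[(1)] For the complete graph on $n$ vertices, $T_n\dto\binom Z2$.
\item[(2)] For $n$ disjoint stars with $n$ leaves each, $T_n$ converges to the Poisson mixture $\Pois(Z)$.
\item[(3)] For a matching with $n^2$ edges, $T_n\dto\Pois(1)$.
\end{enumerate}

The main theorem of Bhattacharya, Mukherjee and Mukherjee \cite{BMM} describes how these three types combine for a general sequence of graphs. Their proof truncates the degrees, splits the edges into three classes, and compares the mixed moments of the three counts with those of auxiliary variables. It identifies the limit through an auxiliary random block graph, and then removes the approximations one by one. This takes a dozen lemmas. Here we deduce the theorem (Theorem \ref{thm:main}) from one inequality between Laplace transforms (Proposition \ref{ppn:compare}), which is proved by a single differentiation.

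\subsection{The Decomposition Theorem}

Let $\cW$ be the set of symmetric measurable functions $[0,\infty)^2\to[0,1]$. The graph $G_n$ is encoded by the function $W_{G_n}\in\cW$ and its normalized degree function,
\begin{align*}
W_{G_n}(x,y):=\one\big\{\{\lceil x/p_n\rceil,\lceil y/p_n\rceil\}\in E(G_n)\big\},\qquad
d_{G_n}(x):=\int_0^\infty W_{G_n}(x,y)\dd y .
\end{align*}
Thus the vertex $v$ occupies the interval $((v-1)p_n,vp_n]$, on which $d_{G_n}=p_n\deg(v)$. The \emph{cut norm} on $[0,K]^2$ of a bounded measurable function $U$ is
\begin{align*}
\cut{U}:=\sup_{f,g:[0,K]\to[-1,1]}\left|\int_0^K\!\!\int_0^K U(x,y)f(x)g(y)\dd x\dd y\right| .
\end{align*}
Throughout, $N$ is a Poisson process of rate $1$ on $[0,\infty)$, viewed as a random set of points. Sums and products indexed by $\{x,y\}\subset N$ run over unordered pairs of distinct points. Integrals against $N$ are the sums
\begin{align}\label{eq:integrals}
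\int h\dd N=\sum_{x\in N}h(x),\qquad \frac12\iint U\dd N\dd N=\sum_{\{x,y\}\subset N}U(x,y),
\end{align}
for integrable $h$ and symmetric integrable $U$.\footnote{These agree with the It\^o integrals used in \cite{BMM}; see Appendix \ref{sec:integral}.}

\begin{thm}[Bhattacharya, Mukherjee and Mukherjee \cite{BMM}]\label{thm:main}
Assume \eqref{eq:sparse}, and let the vertices of $G_n$ be labelled so that $\deg(1)\ge\deg(2)\ge\cdots$. Suppose that $\lambda_0\ge0$, $W\in\cW$ and an integrable function $d:[0,\infty)\to[0,\infty)$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\left|\frac12\int_K^\infty\!\!\int_K^\infty W_{G_n}(x,y)\dd x\dd y-\lambda_0\right|=0$.
\item[(b)] For all large $K$, $\displaystyle\lim_{n\to\infty}\cut{W_{G_n}-W}=0$.
\item[(c)] For all large $K$ and $M$,
\[
\lim_{n\to\infty}\int_0^K\big|d_{G_n}(x)\one\{d_{G_n}(x)\le M\}-d(x)\one\{d(x)\le M\}\big|\dd x=0 .
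\]
\end{enumerate}
Then $W$ is integrable, $\Delta(x):=d(x)-\int_0^\infty W(x,y)\dd y$ is non-negative almost everywhere, and
\[
T_n\dto Q_1+Q_2+Q_3 .
\]
Here $Q_3\sim\Pois(\lambda_0)$ is independent of $(Q_1,Q_2)$, and for $t_1,t_2\ge0$,
\begin{align}\label{eq:Q1Q2}
\E e^{-t_1Q_1-t_2Q_2}=\E\exp\left\{\frac12\iint\log\big(1-W+We^{-t_1}\big)\dd N\dd N-(1-e^{-t_2})\int\Delta\dd N\right\}.
\end{align}
\end{thm}

The proof is in Section \ref{sec:proof}. Its starting point is that the graph and its limit are objects of the same kind, namely integrable graphexes in the sense of \cite{BCCV,VR15}.

\begin{defn}\label{defn:graphex}
A \emph{graphex} is a triple $\bW=(W,\Delta,I)$, where $W\in\cW$ and $\Delta:[0,\infty)\to[0,\infty)$ are integrable and $I\ge0$ is a constant. Its \emph{degree function}, and its \emph{tail mass} beyond $K\ge0$, are
\begin{align*}
d_{\bW}(x):=\Delta(x)+\int_0^\infty W(x,y)\dd y,\qquad
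\tau_K(\bW):=I+\int_K^\infty\Delta+\frac12\int_K^\infty\!\!\int_K^\infty W .
\end{align*}
Its \emph{edge count} is $Q(\bW):=Q_1+Q_2+Q_3$, where, conditionally on $N$, the three terms are independent,
\begin{itemize}
\item[--] $Q_1$ is a sum of independent $\Ber(W(x,y))$ variables, one for each $\{x,y\}\subset N$,
\item[--] $Q_2\sim\Pois\big(\sum_{x\in N}\Delta(x)\big)$, and $Q_3\sim\Pois(I)$.
\end{itemize}
\end{defn}

The edge count has mean $\tau_0(\bW)<\infty$, so it is almost surely finite. Conditioning on $N$ shows that $(Q_1,Q_2)$ satisfies \eqref{eq:Q1Q2}. Hence the limit in Theorem \ref{thm:main} is $Q(W,\Delta,\lambda_0)$. On the other hand, $T_n$ is close to $Q(W_{G_n},0,0)$ by an elementary coupling (Lemma \ref{lm:poisson}). So it is enough to compare the edge counts of two graphexes.

\begin{ppn}\label{ppn:compare}
Let $\bW_0=(W_0,\Delta_0,I_0)$ and $\bW_1=(W_1,\Delta_1,I_1)$ be graphexes with degree functions $d_0$ and $d_1$. Then, for all $t\ge0$ and $K\ge0$,
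\begin{align}\label{eq:compare}
\big|\E e^{-tQ(\bW_1)}-\E e^{-tQ(\bW_0)}\big|
&\le|\tau_K(\bW_1)-\tau_K(\bW_0)|+\cut{W_1-W_0}\nonumber\\
&\quad+\int_0^K\min\{1,|d_1-d_0|\}+\int_K^\infty(d_0+d_1)\min\{1,d_0+d_1\}.
\end{align}
\end{ppn}

The first three terms on the right are controlled by conditions (a), (b) and (c), respectively. The fourth is controlled by the ordering of the degrees.

\begin{remark}\label{rem:earlier}
Apart from \cite{BMM}, the closest earlier work is the limit theory of graphexes. Borgs, Chayes, Cohn and Veitch \cite{BCCV} identified integrable graphexes as the limits of graphs under sparse vertex sampling. The passage from Bernoulli to Poisson sampling in Lemma \ref{lm:poisson} is standard in that theory \cite{BCCV,VR16}. Borgs, Chayes, Cohn and Lov\'asz \cite{BCCL} metrized the convergence in law of the whole sampled graph, using a distance built from the kernels, the degree functions and the total edge masses. Proposition \ref{ppn:compare} can be viewed as an explicit form, for the edge count alone, of one direction of their theorem.

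The ingredients of our proof also have precedents. The cut norm appears once a single edge is isolated and the remaining factors take the form $f(x)g(y)$, as in the counting lemma for graphons \cite{Lovasz}. Exponential factors were used to control large degrees in cut norm estimates by Bollob\'as, Janson and Riordan \cite{BJR}. Expressing the derivative of a Poisson expectation through added points is familiar from formulas of Margulis--Russo type \cite[Chapter 19]{LP}. What we add is the observation that a linear interpolation of graphexes handles all three components, and all degrees, in one step. None of the results mentioned in this remark is assumed below.
\end{remark}

\subsection{Consequences of the Proof}

The same argument covers the weaker forms of the hypotheses that are noted in \cite{BMM}.

\begin{cor}\label{cor:relax}
Theorem \ref{thm:main} remains true under either or both of the following changes.
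\begin{enumerate}
\item[(1)] Conditions \textup{(b)} and \textup{(c)} are assumed only along sequences $K\to\infty$ and $M\to\infty$.
\item[(2)] In \textup{(b)} and \textup{(c)}, $W_{G_n}(x,y)$ and $d_{G_n}(x)$ are replaced by $W_{G_n}(\psi(x),\psi(y))$ and $d_{G_n}(\psi(x))$, where $\psi=\psi_{n,K}$ is a measure-preserving bijection of $[0,K]$.
\end{enumerate}
\end{cor}

The second theorem of \cite{BMM} concerns limits of $T_n$ when (a)--(c) are not assumed. Let $\cP$ be the set of laws of $Q(W,\Delta,0)$, over all graphexes with $I=0$. That theorem writes every limit as the sum of a variable with law in the weak closure of $\cP$ and an independent Poisson variable. It follows from our coupling, and the Poisson summand can be taken to be zero.

\begin{cor}\label{cor:closure}
If \eqref{eq:sparse} holds and $T_n\dto T$, then the law of $T$ lies in the weak closure of $\cP$.
\end{cor}

\subsection{Organization}
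Section \ref{sec:examples} illustrates the inequality \eqref{eq:compare} with two examples. Section \ref{sec:proof} contains the complete proofs of Proposition \ref{ppn:compare} and Theorem \ref{thm:main}. The corollaries are proved in Section \ref{sec:corollaries}, and Appendix \ref{sec:integral} checks the convention \eqref{eq:integrals}.

\section{Examples}\label{sec:examples}

In both examples we take $\bW_0=(W_{G_n},0,0)$. By Lemma \ref{lm:poisson}, the Laplace transforms of $T_n$ and $Q(\bW_0)$ differ by at most $2p_n^3|E(G_n)|$.

\begin{example}(Small Degrees)
Take $\bW_1=(0,0,\E T_n)$ and $K=0$. The first three terms in \eqref{eq:compare} vanish, and the fourth is at most $\int d_{G_n}^2=p_n^3\sum_v\deg(v)^2$. Therefore
\[
\sup_{t\ge0}\big|\E e^{-tT_n}-e^{-(1-e^{-t})\E T_n}\big|\le2p_n^3\sum_{v}\deg(v)^2 .
\]
This has the same order as the usual Chen--Stein bound for the total variation distance \cite{BHJ}.
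\end{example}

\begin{example}(Disjoint Stars)
Let $G_n$ consist of $n$ disjoint stars with $n$ leaves each, and let $p_n=1/n$. Then $d_{G_n}$ equals $1$ on $(0,1]$ and $1/n$ on $(1,n+1]$. Take $\bW_1=(0,\one_{[0,1]},0)$ and $K=1$. Again the first three terms vanish, and the fourth equals $1/n$. So the Laplace transform of $T_n$ is within $3/n$ of that of $\Pois(Z)$, where $Z\sim\Pois(1)$. Note that $W_{G_n}$ has integral $2$ while $W_1=0$, so these kernels are not close in the cut norm of the whole quadrant.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two standard identities for the Poisson process \cite[Section 3.3 and Chapter 4]{LP}. The first is the formula for its generating functional: for measurable $u:[0,\infty)\to[0,1)$,
\begin{align}\label{eq:pgf}
\E\prod_{z\in N}(1-u(z))=\exp\left\{-\int_0^\infty u(z)\dd z\right\}.
\end{align}
The second is the Mecke equation, which we need for $k=1$ and $k=2$:
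\begin{align}\label{eq:mecke}
\E\sum_{\substack{x_1,\ldots,x_k\in N\\ \text{distinct}}}h(x_1,\ldots,x_k,N)
=\int_{[0,\infty)^k}\E\, h\big(x_1,\ldots,x_k,N\cup\{x_1,\ldots,x_k\}\big)\dd x_1\cdots\mathrm dx_k .
\end{align}
It holds for measurable $h\ge0$, and hence for signed $h$ whenever the two sides are finite for $|h|$.

The proof has three steps:
\begin{enumerate}
\item[(1)] Section \ref{sec:poisson} replaces $T_n$ by $Q(W_{G_n},0,0)$.
\item[(2)] Section \ref{sec:interpolation} proves Proposition \ref{ppn:compare}.
\item[(3)] Section \ref{sec:complete} checks that the four error terms in \eqref{eq:compare} vanish in the limit.
\end{enumerate}

\subsection{Poissonization}\label{sec:poisson}

\begin{lem}\label{lm:poisson}
There is a coupling in which $\mathbb P\big(T_n\ne Q(W_{G_n},0,0)\big)\le2p_n^3|E(G_n)|$.
\end{lem}

\begin{proof}
Write $p=p_n$, and let $\xi_v$ be the number of points of $N$ in $((v-1)p,vp]$. These variables are i.i.d.\ $\Pois(p)$. Since $W_{G_n}$ takes only the values $0$ and $1$,
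\[
T_n':=Q(W_{G_n},0,0)=\sum_{\{u,v\}\in E(G_n)}\xi_u\xi_v .
\]
The variables $B_v:=\min\{\xi_v,1\}$ are i.i.d.\ $\Ber(q)$, where $q=1-e^{-p}\in[p-p^2/2,\,p]$. So we can construct the i.i.d.\ $\Ber(p)$ variables $X_v$ with $X_v\ge B_v$. Then $T_n$ and $T_n'$ are both at least $\sum_{\{u,v\}\in E(G_n)}B_uB_v$, and both have mean $p^2|E(G_n)|$. It follows that
\[
\mathbb P(T_n\ne T_n')\le\E|T_n-T_n'|\le2(p^2-q^2)|E(G_n)|\le2p^3|E(G_n)| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{ppn:compare}}\label{sec:interpolation}

The case $t=0$ is trivial, so fix $t>0$ and put $s:=1-e^{-t}\in(0,1)$. For $\theta\in[0,1]$, let
\[
\bW_\theta=(W_\theta,\Delta_\theta,I_\theta):=(1-\theta)\bW_0+\theta\bW_1 .
\]
This is a graphex with degree function $d_\theta=(1-\theta)d_0+\theta d_1$. A dot denotes the derivative in $\theta$. Thus $\dot W=W_1-W_0$, and similarly for $\dot\Delta$, $\dot I$, $\dot d$ and $\dot\tau_K=\tau_K(\bW_1)-\tau_K(\bW_0)$. Conditioning on $N$ gives $\E e^{-tQ(\bW_\theta)}=\E F_\theta(N)$, where
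\begin{align}\label{eq:F}
F_\theta(N):=e^{-sI_\theta}\prod_{x\in N}e^{-s\Delta_\theta(x)}\prod_{\{x,y\}\subset N}\big(1-sW_\theta(x,y)\big)\in[0,1].
\end{align}
Adding a point $x$ to $N$ multiplies $F_\theta(N)$ by the random factor
\[
f_\theta(x):=e^{-s\Delta_\theta(x)}\prod_{z\in N}\big(1-sW_\theta(x,z)\big)\in[0,1].
\]
By \eqref{eq:pgf}, this factor has mean
\begin{align}\label{eq:Ef}
\E f_\theta(x)=e^{-sd_\theta(x)} .
\end{align}
Finally, for measurable $f:[0,\infty)\to[0,1]$, define
\[
H(f):=\dot I+\int_0^\infty\dot\Delta(x)f(x)\dd x+\frac12\int_0^\infty\!\!\int_0^\infty\dot W(x,y)f(x)f(y)\dd x\dd y .
\]

\begin{lem}\label{lm:derivative}
$\displaystyle\E F_1(N)-\E F_0(N)=-s\int_0^1\E\big[F_\theta(N)H(f_\theta)\big]\dd\theta$.
\end{lem}

\begin{proof}
By \eqref{eq:mecke}, the sum $\sum_{x\in N}(\Delta_0+\Delta_1)(x)+\sum_{\{x,y\}\subset N}(W_0+W_1)(x,y)$ has finite mean. After multiplication by $1/(1-s)$, its terms dominate those of the series for $\log F_\theta(N)+sI_\theta$ and their $\theta$-derivatives, uniformly in $\theta$. So, almost surely, we may differentiate term by term:
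\begin{align}\label{eq:derivative}
\frac{\partial}{\partial\theta}F_\theta(N)=-sF_\theta(N)\Bigg[\dot I+\sum_{x\in N}\dot\Delta(x)+\sum_{\{x,y\}\subset N}\frac{\dot W(x,y)}{1-sW_\theta(x,y)}\Bigg].
\end{align}
The same domination justifies the uses of the Mecke equation and of Fubini's theorem that follow. For distinct $x,y\notin N$, \eqref{eq:F} gives
\[
F_\theta(N\cup\{x\})=F_\theta(N)f_\theta(x),\qquad
F_\theta(N\cup\{x,y\})=F_\theta(N)f_\theta(x)f_\theta(y)\big(1-sW_\theta(x,y)\big).
\]
Take expectations in \eqref{eq:derivative} and apply \eqref{eq:mecke} to the two sums. The factor $1-sW_\theta(x,y)$ cancels the denominator, and we obtain $\E\frac{\partial}{\partial\theta}F_\theta(N)=-s\,\E[F_\theta(N)H(f_\theta)]$. Now integrate over $\theta$.
\end{proof}

The next lemma is deterministic.

\begin{lem}\label{lm:H}
For every measurable $f:[0,\infty)\to[0,1]$ and every $K\ge0$,
\[
|H(f)|\le|\dot\tau_K|+\cut{\dot W}+\int_0^K|\dot d|\,f+\int_K^\infty(d_0+d_1)(1-f).
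\]
\end{lem}

\begin{proof}
Let $g$ be equal to $f$ on $[0,K]$ and to $1$ on $(K,\infty)$. Then
\[
0\le g(x)g(y)-f(x)f(y)\le(g-f)(x)+(g-f)(y).
\]
Since $\dot W$ is symmetric and $|\dot\Delta(x)|+\int_0^\infty|\dot W(x,y)|\dd y\le d_0(x)+d_1(x)$, this gives
\[
|H(f)-H(g)|\le\int_K^\infty(d_0+d_1)(1-f).
\]
Next, split each integral in $H(g)$ at $K$:
\begin{align*}
H(g)&=\dot\tau_K+\int_0^K\Big(\dot\Delta(x)+\int_K^\infty\dot W(x,y)\dd y\Big)f(x)\dd x+\frac12\int_0^K\!\!\int_0^K\dot W(x,y)f(x)f(y)\dd x\dd y\\
&=\dot\tau_K+\int_0^K\dot d(x)f(x)\dd x+\int_0^K\!\!\int_0^K\dot W(x,y)f(x)\Big(\frac{f(y)}2-1\Big)\dd x\dd y .
\end{align*}
Both $f$ and $f/2-1$ take values in $[-1,1]$, so the last term is at most $\cut{\dot W}$ in absolute value.
\end{proof}

Apply Lemma \ref{lm:H} to each realization of $f_\theta$ in Lemma \ref{lm:derivative}. Using $0\le F_\theta\le1$, $s<1$ and \eqref{eq:Ef}, we get
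\begin{align*}
|\E F_1(N)-\E F_0(N)|&\le|\dot\tau_K|+\cut{\dot W}+\int_0^K\Big(\int_0^1s|\dot d(x)|e^{-sd_\theta(x)}\dd\theta\Big)\dd x\\
&\quad+\int_K^\infty\big(d_0(x)+d_1(x)\big)\Big(\int_0^1\big(1-e^{-sd_\theta(x)}\big)\dd\theta\Big)\dd x .
\end{align*}
For almost every $x$, both $d_0(x)$ and $d_1(x)$ are finite. At such $x$, the first inner integral equals $|e^{-sd_1}-e^{-sd_0}|$, which is at most $\min\{1,|d_1-d_0|\}$. The second is at most $\min\{1,d_0+d_1\}$. This proves \eqref{eq:compare}. \hfill$\Box$

\subsection{Completing the Proof of Theorem \ref{thm:main}}\label{sec:complete}

Let $C:=\sup_n2p_n^2|E(G_n)|$, which is finite by \eqref{eq:sparse}. Then $\int_0^\infty d_{G_n}\le C$. Fix $K\ge C$ large enough for (b) and (c) to hold.

We first show that $d_{G_n}\to d$ in measure on $[0,K]$. By Markov's inequality, the set where $d_{G_n}>M$ or $d>M$ has measure at most $(C+\int d)/M$. Outside this set, the integrand in (c) equals $|d_{G_n}-d|$. Letting $n\to\infty$ and then $M\to\infty$ gives
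\begin{align}\label{eq:measure}
\lim_{n\to\infty}\int_0^K\min\{1,|d_{G_n}-d|\}=0 .
\end{align}

Next, we check that the limit is a graphex. Take one test function in the cut norm to be $1$ and the other to be a sign. Then (b) shows that $\int_0^KW_{G_n}(\cdot,y)\dd y\to\int_0^KW(\cdot,y)\dd y$ in $L_1([0,K])$. Together with \eqref{eq:measure}, this lets us pass to the limit in the inequality $\int_0^KW_{G_n}(x,y)\dd y\le d_{G_n}(x)$, so that
\[
\int_0^KW(x,y)\dd y\le d(x)\quad\text{for almost every }x\in[0,K].
\]
Letting $K\to\infty$ gives $\Delta\ge0$ almost everywhere, and hence $\iint W\le\int d<\infty$. Set $\Delta=0$ on the exceptional null set, which $N$ almost surely avoids. Then $\bW:=(W,\Delta,\lambda_0)$ is a graphex whose degree function equals $d$ almost everywhere.

Now apply Proposition \ref{ppn:compare} to $(W_{G_n},0,0)$ and $\bW$. The second and third terms of \eqref{eq:compare} tend to $0$ as $n\to\infty$, by (b) and \eqref{eq:measure}. For the first term, note that $0\le\tau_K(\bW)-\lambda_0\le\int_K^\infty d$. For the fourth, recall that $d_{G_n}$ is non-increasing on $(0,\infty)$ and has integral at most $C$. So $d_{G_n}\le C/K\le1$ on $(K,\infty)$, and
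\[
\int_K^\infty(d_{G_n}+d)\min\{1,d_{G_n}+d\}\le\int_K^\infty\big(d_{G_n}(d_{G_n}+d)+d\big)\le\frac{C^2}K+2\int_K^\infty d .
\]
Finally, the error in Lemma \ref{lm:poisson} is at most $Cp_n\to0$. Therefore, for every $t\ge0$,
\[
\limsup_{n\to\infty}\big|\E e^{-tT_n}-\E e^{-tQ(\bW)}\big|
\le\limsup_{n\to\infty}\left|\frac12\int_K^\infty\!\!\int_K^\infty W_{G_n}-\lambda_0\right|+\frac{C^2}K+3\int_K^\infty d .
\]
The right side tends to $0$ as $K\to\infty$, by (a) and the integrability of $d$. The continuity theorem for Laplace transforms now gives $T_n\dto Q(\bW)=Q_1+Q_2+Q_3$. \hfill$\Box$

\section{Proofs of Corollaries}\label{sec:corollaries}

\subsection{Proof of Corollary \ref{cor:relax}}
For (1), take the limits in $M$ and $K$ in Section \ref{sec:complete} along the given sequences. For (2), extend $\psi$ by the identity on $(K,\infty)$, and put $W_{G_n}^\psi(x,y):=W_{G_n}(\psi(x),\psi(y))$. The image $\psi(N)$ is again a Poisson process of rate $1$, so $Q(W_{G_n}^\psi,0,0)$ has the same law as $Q(W_{G_n},0,0)$. The new degree function is $d_{G_n}\circ\psi$. Its integral, its values on $(K,\infty)$, and the tail mass beyond $K$ are all unchanged. Hence the argument of Section \ref{sec:complete} applies to $W_{G_n}^\psi$ as it stands. \hfill$\Box$

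\subsection{Proof of Corollary \ref{cor:closure}}
By Lemma \ref{lm:poisson} and \eqref{eq:sparse}, $Q(W_{G_n},0,0)\dto T$. The law of each $Q(W_{G_n},0,0)$ belongs to $\cP$. \hfill$\Box$

\appendix

\section{Stochastic Integrals as Sums}\label{sec:integral}

In \cite{BMM}, the $k$-fold integral against $N$ is first defined on linear combinations of indicators of boxes $A_1\times\cdots\times A_k$ with pairwise disjoint sides. Such a box is assigned the value $\prod_{i=1}^k|N\cap A_i|$, and the integral is then extended to $L_1([0,\infty)^k)$ by continuity. The map
\[
h\longmapsto\sum_{\substack{x_1,\ldots,x_k\in N\\ \text{distinct}}}h(x_1,\ldots,x_k)
\]
takes the same values on these boxes. By \eqref{eq:mecke}, it is a linear contraction from $L_1([0,\infty)^k)$ to the space of integrable random variables. So the two definitions agree almost surely for every integrable $h$, which is \eqref{eq:integrals}. This applies to the double integral in \eqref{eq:Q1Q2}, because $|\log(1-W+We^{-t_1})|\le t_1W$ by concavity of the logarithm.

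\end{document}
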